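\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\def\rn{{\mathbb R^n}}
\def\cx{{\mathcal X}}
\def\cl{{\mathcal L}}
\def\cb{{\mathcal B}}
\def\cd{{\mathcal D}}
\def\cs{{\mathcal S}}
\def\ls{\lesssim}
\def\gs{\gtrsim}
\def\ez{\epsilon}
\def\dz{\delta}
\def\lz{\lambda}
\def\bmol{{\mathrm{BMO}_{\cl}}}
\def\blol{{\mathrm{BLO}_{\cl}}}
\def\bmoz{{\mathrm{BMO}_{\rho}}}
\def\bloz{{\mathrm{BLO}_{\rho}}}

\begin{document}
\title{\Large\bf BMO AND BLO ESTIMATES FOR SCHR\"ODINGER OPERATORS:
THE SHARP RANGE OF POTENTIALS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\small
{\sc Abstract.} Let $\cl=-\Delta+V$ on $\rn$ with $V\ge0$. Yang, Yang and Zhou
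proved that the semigroup maximal functions and the Littlewood-Paley $g$-function
of $\cl$ map the BMO space of $\cl$ into its BLO space when $V$ is in the reverse
H\"older class $\cb_q$ with $q>n/2$. With these spaces defined through the
semigroup, it is shown that the conclusion holds for all $V\in\cb_q$, where $q>1$,
if and only if $q\ge(n-1)/4$, and for all locally integrable $V\ge0$ if and only
if $n\le2$. For an admissible function $\rho$, the potentials for which the heat
maximal function, or the square of the $g$-function, maps $\bmoz$ into $\bloz$
are also characterized. The positive results cover degenerate Schr\"odinger
operators, Heisenberg groups and nilpotent Lie groups.

\smallskip
{\it Mathematics Subject Classification.} Primary 42B35; Secondary 42B25, 35J10.

{\it Key words and phrases.} Schr\"odinger operator, reverse H\"older inequality,
BMO, BLO, maximal function, $g$-function, positive solution.
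\end{quote}

\section{Introduction}

Many nonnegative operators of harmonic analysis send BMO into the smaller class
BLO of Coifman and Rochberg \cite{cr}. For the maximal function this is due to
Bennett \cite{b}. A recent treatment of BLO and of the $g$-function by means of
the Gauss semigroup is given by Liang, Yang and Zhang \cite{lyz}.

Let $\cl\equiv-\Delta+V$ on $\rn$, $n\ge3$, and let $V$ belong to the reverse
H\"older class $\cb_q$ with $q>n/2$. Dziuba\'nski et al.\ \cite{dg} identified the
BMO space of $\cl$ with a space $\bmoz$, localized by the critical radius $\rho$
of $V$. They showed that the heat and Poisson maximal operators $T^+$, $P^+$ and
the $g$-function are bounded on it. Yang, Yang and Zhou \cite{yyz} sharpened this:
for $f\in\bmoz$, the functions $T^+f$, $P^+f$, $g(f)$ and $[g(f)]^2$ lie in
$\bloz$. They worked on RD-spaces, and thereby also treated degenerate operators
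and nilpotent groups. Later work deals with doubling spaces and Campanato spaces
\cite{yyz2}, area functions \cite{lny}, $T1$ criteria \cite{mstz}, weights and
Shen's measure potentials \cite{dlt}, and CMO \cite{lls}. All of it rests on
H\"older estimates for the kernels, with constants uniform over all scales. For
$q<n/2$ the usual estimates of this kind and the critical radius are not available.
The space $\bmol$ of Duong and Yan \cite{dy}, however, makes sense for every $V\ge0$.

Our purpose is to find the potentials for which the theorems of \cite{yyz} are
true. The critical reverse H\"older exponent turns out to be $(n-1)/4$. In
particular, every $A_\infty$ potential is allowed exactly when $n\le5$.

Section 2 fixes the setting, which includes the four examples of \cite{yyz}.
In Section 3, we recall $\bmol$ and define $\blol$. Under the assumptions of
\cite{yyz} their norms are equivalent to those of $\bmoz$ and $\bloz$; see
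Remark \ref{r6.1}.

In Section 4, we prove that $T^+$, $P^+$ and $g$ are bounded from $\bmol$ to
$\blol$ if $V\in\cb_q$ with $q>1$ and $q\ge(n-1)/4$, and for all $V\ge0$ on the
line and in the plane; see Theorem \ref{t4.1}. In place of kernel regularity we
show that $T_sf$ is locally close to a multiple of one positive solution $w$ of
$\cl w=0$. Positive solutions were used in \cite{dz,psy} to describe Hardy spaces,
under hypotheses on $w$ or on its Doob transform. Here $w$ is arbitrary, and what
we need of it comes from a Harnack-type inequality valid for $q>(n-1)/4$; see
Lemma \ref{l4.1}.

In Section 5, we show that both statements are sharp on $\rn$. If $n\ge3$, there
is a bounded continuous $V\ge0$ for which none of the three operators is even
bounded on $\bmol$. If $1<q<(n-1)/4$, it can be chosen in $\cb_q$; see
Theorem \ref{t5.1}.

In Section 6, we return to the spaces of \cite{yyz}. For any admissible $\rho$ and
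any $V\ge0$, we give necessary and sufficient conditions for $T^+$ and for $g^2$
to be bounded from $\bmoz$ to $\bloz$; see Theorem \ref{t6.1}. For the square
$g^2$, the exponent $n/2$ cannot be lowered; see Remark \ref{r6.2}.

Section 7 states the results for the operators considered in \cite{yyz}.

We end with some conventions. Functions are real-valued. We write $a\ls b$ for
$a\le Cb$ with $C$ independent of the main parameters, and $a\sim b$ for
$a\ls b\ls a$. A ball $B$ has center $x_B$ and radius $r_B$,
$\lz B\equiv B(x_B,\lz r_B)$, and $f_B$ is the mean of $f$ over $B$. ``On half of
$B$'' means on a subset of $B$ of measure at least $\mu(B)/2$.

\section{Preliminaries}

Let $(\cx,d)$ be an unbounded, complete, locally compact geodesic space with a
Radon measure $\mu$. Let $\int|\nabla u|^2\,d\mu$ be a strongly local regular
Dirichlet form with intrinsic metric $d$ and nonnegative generator $\cl_0$. We
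assume that for all balls $B$ and $\lz\ge1$,
\begin{equation}\label{2.1}
\mu(\lz B)\ls\lz^n\mu(B),\qquad
\int_B|u-u_B|^2\,d\mu\ls r_B^2\int_B|\nabla u|^2\,d\mu .
\end{equation}
Being connected, $\cx$ is an RD-space: $\mu(\lz B)\gs\lz^\kappa\mu(B)$ for some
$\kappa>0$. Let $H_t\equiv e^{-t\cl_0}$, let $Z_t$ be the associated diffusion, and
let $\tau_B$ be its exit time from $B$. For $0\le V\in L^1_{\rm loc}(\cx)$, let
$\cl\equiv\cl_0+V$ be the form sum. We define $T_t\equiv e^{-t\cl}$ at every point
by the Feynman-Kac formula
$$T_tf(x)=\mathbb E_x[e_tf(Z_t)],\qquad e_t\equiv\exp\Big(-\int_0^tV(Z_s)\,ds\Big).$$
Set $P_t\equiv e^{-\sqrt{t\cl}}$ and $Q_t\equiv-t\partial_tT_t$, so that
$Q_{2t}=2T_tQ_t$, and set
$$T^+f\equiv\sup_{t>0}|T_tf|,\qquad P^+f\equiv\sup_{t>0}|P_tf|,\qquad
g(f)\equiv\Big(\int_0^\infty|Q_tf|^2\,\frac{dt}t\Big)^{1/2}.$$
We use the following standard facts; see \cite{st,bm,fot}, and \cite{da} for the
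time derivatives.

\smallskip
(F1) $H_t1=1$, and the kernel of $H_t$ satisfies two-sided Gaussian bounds and
H\"older estimates. Thus $\{H_{t^2}\}_{t>0}$ is an approximation of the identity
in the sense of \cite{yyz}, and
$\|H_t(x,\cdot)-H_t(y,\cdot)\|_1\ls[d(x,y)^2/t]^{\ez_0}$ for some $\ez_0>0$.
Also $\mathbb E_y\tau_B\ls r_B^2$ and $\mathbb P_{x_B}(\tau_B\le t)\ls t/r_B^2$.

(F2) (Weak Harnack inequality.) Let $v\le1$ be continuous and $\cl_0$-subharmonic
in $4B$. If $v\le1-a$ on a subset of $B$ of measure at least $\theta\mu(B)$, then
$v\le1-c_\theta a$ on $B$, where $c_\theta>0$. Subharmonic functions obey the
maximum principle.

(F3) $0\le T_t(x,y)\le H_t(x,y)$ and $|t^k\partial_t^kT_t(x,y)|\ls H_{Ct}(x,y)$
for $k=1,2$. The operators $T^+$ and $g$ are bounded on $L^2(\cx)$. None of the
constants depends on $V$.

(F4) Let $V$ be bounded. Weak solutions of $\cl u=0$, called simply solutions, are
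continuous, and $u^+$, $u^-$, $|u|$ are $\cl_0$-subharmonic. By exhaustion and the
local Harnack inequality, there is a positive solution on $\cx$.

\smallskip
For $q\in(1,\infty)$, we write $V\in\cb_q$ if $[(V^q)_B]^{1/q}\le CV_B$ for all
balls $B$. In this case $V\in\cb_{q+\ez}$ for some $\ez>0$; see \cite{ks} for
geodesic spaces. The H\"older inequality gives $\theta>0$ such that
\begin{equation}\label{2.2}
\mu(\{y\in B:\ V(y)\ge V_B/2\})\ge\theta\mu(B).
\end{equation}
Hence $(\min\{V,j\})_B\gs\min\{V_B,j\}$, and so $\min\{V,j\}\in\cb_q$ uniformly in
$j>0$.

\section{BMO and BLO spaces associated to $\cl$}

\begin{defn}
If $|F|$ and $T_t|F|$ are finite a.e.\ for every $t>0$, set
$$\|F\|_\bmol\equiv\sup_B\big[(|F-T_{r_B^2}F|^2)_B\big]^{1/2},\qquad
\|F\|_\blol\equiv\|F\|_\bmol+\sup_{t>0}\|(T_tF-F)^+\|_\infty .$$
We write $F\in\blol$ if $\|F\|_\blol<\infty$. The space $\bmol$ consists of the
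functions $f\in L^1_{\rm loc}(\cx)$ with $\|f\|_\bmol<\infty$ which are {\it slowly
growing}, that is, $|f|_{B(x,R)}=O(R^\beta)$ as $R\to\infty$ for all $x$ and all
$\beta>0$.
\end{defn}

The first seminorm is that of \cite{dy}. The second is modeled on Bennett's
description \cite{b} of BLO. Functions in BMO or in $L^p$, $1\le p\le\infty$, are
slowly growing. Some restriction on growth is needed: for $V=0$ on $\rn$, the
function $f(x)=x_1$ has seminorm zero, while $T^+f=|x_1|$.

\begin{lem}\label{l3.1}
Let $0\le V\in L^1_{\rm loc}(\cx)$, $f\in\bmol$, $\|f\|_\bmol\le1$ and $t>0$.

{\rm(i)} $|Q_tf|\ls T_{t/2}1\le1$ and $|P_tf-T_tf|\ls1$.

{\rm(ii)} Let $G_0$ be $\sup_{s\le2t}|T_sf-T_{2t}f|$ or
$(\int_0^{2t}|Q_sf|^2\frac{ds}s)^{1/2}$. Then $(G_0^2)_B\ls1$ whenever
$r_B=\sqrt t$, and $T_tG_0\ls1$.
\end{lem}

\begin{proof}
Let $h\equiv\frac1t\int_t^{2t}(f-T_uf)\,du$. The functions $h$ and $f-T_tf$ have
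bounded $L^2$ means on all balls of radius $\sqrt t$, and
$Q_sf=Q_sh+\frac stT_{s+t}(f-T_tf)$. If $B$ is such a ball, (F3) therefore gives
$$Q_sf=Q_s(h\chi_{2B})+O(s/t)\quad\mbox{on }B,\qquad 0<s\le2t.$$
Integrating against $ds/s$, we also get
$T_sf-T_{2t}f=(T_s-T_{2t})(h\chi_{2B})+O(1)$ on $B$. Now (ii) follows from the
$L^2$ bounds and the Gaussian bound in (F3).

The choice $s=t$ gives $|Q_tf|\ls1$ for all $t$, and then
$|Q_tf|=2|T_{t/2}Q_{t/2}f|\ls T_{t/2}1$. Consequently $|T_sf-T_tf|\ls|\log(s/t)|$.
The bound for $P_tf$ follows from
$P_t=\pi^{-1/2}\int_0^\infty e^{-u}u^{-1/2}T_{t/(4u)}\,du$.
\end{proof}

\section{Boundedness of the maximal functions and the $g$-function}

In this section we consider the following two situations:
\begin{itemize}
\item[(A)] $V\in\cb_q$, where $q>1$, $q\ge(n-1)/4$ and $n$ is as in \eqref{2.1};
\item[(B)] $\cx=\mathbb R$ or $\mathbb R^2$, $\cl_0=-\Delta$ and
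$0\le V\in L^1_{\rm loc}$.
\end{itemize}
By self-improvement, we may and do assume that $q>(n-1)/4$ in (A). Constants depend
on $V$ only through $q$ and its $\cb_q$ constant in (A), and are absolute in (B).

\subsection{Positive solutions}

In this subsection $V$ is bounded and $w$ is a positive solution on $\cx$. The next
proof combines Moser's logarithmic estimate with the growth argument of Domar
\cite{do}. As in \cite{bs}, the number $n-1$ appears because one may select good
spheres.

\begin{lem}\label{l4.1}
Let $q\ge1$, $q>(n-1)/4$ and $r_B^2[(V^q)_{4B}]^{1/q}\le A$. Then
$w\ge c\sup_Bw$ on half of $B$, where $c>0$ depends only on $A$, $q$ and $\cx$.
\end{lem}

\begin{proof}
After rescaling, $r_B=1=\mu(B)$. Multiply $w$ by a constant so that
$u\equiv\log w$ has $u_B=0$. Testing the equation with $\eta^2/w$, where $\eta$ is
a Lipschitz cutoff, we get
$$\int\eta^2|\nabla u|^2\,d\mu\le4\int|\nabla\eta|^2\,d\mu+2\int V\eta^2\,d\mu.$$
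By \eqref{2.1}, it follows that $|u|_{3B}\ls1$ and that, for $x\in2B$ and $r\le1$,
\begin{equation}\label{4.1}
(|u-u_{B(x,r)}|)_{B(x,r)}\ls1+r\big[(V^q)_{B(x,2r)}\big]^{1/(2q)}.
\end{equation}
In particular, $u\ge-C$ on half of $B$. Let
$M(t)\equiv\max\{u(x):d(x,x_B)\le t\}$. It remains to prove that $M(1)\ls1$.

Since $4q>n-1$, we can fix $\ez>0$ with
$2q(1-\ez)-(1+\ez)(n-1-2q)^+\ge\ez$. For large $\Lambda$, set
$$\dz\equiv\Lambda^{-1-\ez},\qquad E\equiv\{x\in2B:\ |u|_{B(x,\dz)}>\Lambda/4\}.$$
Let $x\in E$. Summing \eqref{4.1} over the $O(\log\Lambda)$ radii $2^i\dz\le1$, we
find $r\in[\dz,1]$ with $r[(V^q)_{B(x,2r)}]^{1/(2q)}\ge\Lambda^{1-\ez}$. As
$\mu(B(x,2r))\gs r^n$, this yields
$$\int_{B(x,2r)}V^q\,d\mu\gs r\cdot r^{n-1-2q}\Lambda^{2q(1-\ez)}\ge r\Lambda^\ez.$$
By the Vitali covering lemma, $E$ is covered by balls whose radii have sum
$O(\Lambda^{-\ez})$. Thus $\{d(x,x_B):x\in E\}$ lies in a measurable set
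$J\subset\mathbb R$ with $|J|\ls\Lambda^{-\ez}$.

Let $t\in[1,2)\setminus J$ and $M(t)\ge\Lambda$. By the maximum principle,
$M(t)=u(x)$ for some $x$ with $d(x,x_B)=t$. Since $x\notin E$, we have
$u\le\Lambda/2$ on half of $B(x,\dz)$. The subharmonic function $we^{-M(t+4\dz)}$
is thus at most $1$ on $B(x,4\dz)$ and at most $1/2$ on half of $B(x,\dz)$. By
(F2), there is $c_0>0$ such that
$$M(t+4\dz)\ge M(t)+c_0.$$
Suppose now that $t_0\ge1$, $M(t_0)\ge\Lambda$ and $t_0+l<2$. Since $M$ is
nondecreasing,
$$c_0(l-|J|)\le\int_{t_0}^{t_0+l}[M(t+4\dz)-M(t)]\,dt
\le4\dz\,[M(t_0+l+4\dz)-M(t_0)].$$
Take $l\equiv|J|+4\Lambda^{-\ez}/c_0$. We conclude that $M(t_0)\ge\Lambda$ implies
$M(t_0+C\Lambda^{-\ez})\ge2\Lambda$, provided that $t_0+C\Lambda^{-\ez}<2$.

Fix a large $\Lambda_0$ with $C\sum_{j\ge0}(2^j\Lambda_0)^{-\ez}<1$. If
$M(1)\ge\Lambda_0$, iteration gives $M(2)=\infty$, contrary to the continuity of
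$u$. Hence $M(1)<\Lambda_0$.
\end{proof}

\begin{lem}\label{l4.2}
Assume {\rm(A)} or {\rm(B)}. There is $\alpha\in(0,1]$ such that for every solution
$u$ in $B(x,R)$ with $|u|\le1$ and every $r\le R$,
$$\inf_{c\in\mathbb R}\ \sup_{B(x,r)}|u-cw|\ls(r/R)^\alpha.$$
\end{lem}

\begin{proof}
Assume (A). Since $u-cw$ is again a solution, it suffices by iteration to find
$\eta>0$ with this property: if $u$ is a solution in $16B$ and $|u|\le1$, then
$|u-cw|\le1-\eta$ on $B$ for some $c$. Let $A$ be a large constant.

Suppose that $r_B^2V_{4B}>A$. The Caccioppoli inequality gives
$\int_{4B}Vu^2\,d\mu\ls r_B^{-2}\mu(B)$. Hence the integral of $u^2$ over
$\{y\in4B:V(y)\ge V_{4B}/2\}$ is $O(\mu(B)/A)$. By \eqref{2.2}, if $A$ is large,
then $|u|\le1/2$ on a subset of $4B$ of measure at least $\theta\mu(4B)/2$. Applying
(F2) to $|u|$, we obtain the property with $c=0$.

Suppose that $r_B^2V_{4B}\le A$. Since $V\in\cb_q$, Lemma \ref{l4.1} applies. We may
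assume that $u\ge0$ on half of $B$. Applying (F2) to $u^-$, we get $u\ge-1+\eta_1$
on $B$ for a fixed $\eta_1>0$. Let $v\equiv u-\eta_1w/(2\sup_Bw)$. Then
$v\ge-1+\eta_1/2$ on $B$ and $v^+\le1$ on $4B$. By Lemma \ref{l4.1},
$v^+\le1-\eta_2$ on half of $B$ for a fixed $\eta_2>0$. Applying (F2) to $v^+$, we
obtain the property again.

Assume (B). We may suppose that $r<R/4$. Let $K$ be the closure of $B(x,r)$. By
continuity in $c$, we can choose $v\equiv u-cw$ with
$\max_Kv=-\min_Kv\equiv m$. Replacing $u$ by $-u$ if necessary, we have $c\ge0$, and
so $v^+\le1$ on $B(x,R)$. Let $m>0$. By the maximum principle for $v^-$, no component
of $\{v<0\}$ is relatively compact in $B(x,R)$. Hence the subharmonic function $v^+$
vanishes on a curve joining $K$ to $\partial B(x,R/2)$. In the plane, Beurling's
projection theorem \cite[Chapter III]{gm} then gives $m=\max_Kv^+\ls(r/R)^{1/2}$. On
the line, $v^+$ is convex and $m\ls r/R$.
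\end{proof}

\subsection{The main estimate}

We no longer assume that $V$ is bounded.

\begin{prop}\label{p4.1}
Assume {\rm(A)} or {\rm(B)}. Let $(E,\|\cdot\|)$ be a separable Banach space and
$t>0$. Let $F\equiv\sum_kT_{s_k}\Phi_k$ be a finite sum, where $s_k\ge t$ and each
$\Phi_k:\cx\to E$ is bounded and measurable. Then for all $x\in\cx$,
$$\big|T_t(\|F\|)(x)-\|F(x)\|\big|\ls\sum_k(t/s_k)^{\alpha/6}\sup_\cx\|\Phi_k\|.$$
\end{prop}

\begin{proof}
The potentials $\min\{V,j\}$ satisfy (A) or (B) uniformly. By dominated convergence
in the Feynman-Kac formula, we may thus assume that $V$ is bounded. Fix $x$ and a
positive solution $w$ on $\cx$.

Consider one term $T_s\Phi$ with $s\ge t$ and $\|\Phi\|\le1$. Set
$$\ez\equiv(t/s)^{1/6},\qquad B\equiv B(x,\sqrt t/\ez),\qquad
B'\equiv B(x,\sqrt t/\ez^2)=B(x,\ez\sqrt s).$$
Let $z$ be a maximum point of $w$ on $\overline B$. Take $\xi$ in the unit ball of
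$E^*$ and let $u\equiv\xi(T_s\Phi)$. Then $u$ is continuous, $|u|\le1$ and
$|\cl u|\ls1/s$. By Dynkin's formula and (F1), $u$ differs on $B'$ by $O(\ez^2)$ from
the solution $y\mapsto\mathbb E_y[e_{\tau_{B'}}u(Z_{\tau_{B'}})]$. Lemma \ref{l4.2}
gives $c$ with $|u-cw|\ls\ez^\alpha$ on $\overline B$. Since $w\le w(z)$ there, the
same holds with $c=u(z)/w(z)$. As $\xi$ is arbitrary, we obtain
\begin{equation}\label{4.2}
T_s\Phi=aw+R,\qquad \|a\|\le1/w(z),\qquad \|R\|\ls\ez^\alpha\ \mbox{ on }B,
\end{equation}
where $a\equiv T_s\Phi(z)/w(z)\in E$. On all of $\cx$ we have $\|R\|\le1+w/w(z)$.

The process $e_uw(Z_u)$ is a positive local martingale, so $T_tw\le w$. Stopping it at
$\min\{t,\tau_B\}$ gives $w(x)\le T_t(w\chi_B)(x)+w(z)\mathbb P_x(\tau_B\le t)$.
Therefore
$$[w(x)-T_tw(x)]+T_t(w\chi_{\cx\setminus B})(x)\ls\ez^2w(z),$$
and both terms on the left are nonnegative. Also
$T_t\chi_{\cx\setminus B}(x)\ls\ez^2$. With \eqref{4.2}, this shows that
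\begin{equation}\label{4.3}
\|R(x)\|+T_t(\|R\|)(x)+\|a\|\,|w(x)-T_tw(x)|\ls\ez^\alpha.
\end{equation}

Decompose every term in this way, with the same $w$. Then
$F=(\sum a_k)w+\sum R_k$. Since $w>0$, the function $\|F\|$ differs from
$\|\sum a_k\|\,w$ by at most $\sum\|R_k\|$. The proposition follows by summing
\eqref{4.3}.
\end{proof}

\begin{thm}\label{t4.1}
Assume {\rm(A)} or {\rm(B)}, and let $\cs$ be $T^+$, $P^+$ or $g$. There is a
constant $C$ such that for all $f\in\bmol$ and $t>0$,
$$T_t(\cs f)\le\cs f+C\|f\|_\bmol\quad\mbox{on }\cx.$$
If $\cs f$ is finite a.e., then $\cs f\in\blol$ and
$\|\cs f\|_\blol\le C\|f\|_\bmol$.
\end{thm}

The finiteness assumption is needed already for $V=0$.

\begin{proof}
Let $\|f\|_\bmol\le1$ and fix $t$. By Lemma \ref{l3.1} (i), it suffices to treat
$G\equiv T^+f$ and $G\equiv g(f)$. Let $G_0$ be the corresponding function of Lemma
\ref{l3.1} (ii). Define $G_\infty$ like $G$, but using only the times $s\ge2t$. Then
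$G_\infty\le G\le G_\infty+G_0$. We claim that
\begin{equation}\label{4.4}
T_tG_\infty\le G_\infty+C,\qquad G_\infty\le T_tG_\infty+C.
\end{equation}
Granting this, Lemma \ref{l3.1} (ii) gives $T_tG\le G+C$ and $G\le T_tG+G_0+C$, and
the theorem follows.

Let $s_k\equiv2^kt$ and $I\equiv[s_1,s_{N+1}]$. For $0\le k<N$ and $s\in I$, set
$$\Phi_k(y)(s)\equiv\chi_{[s_{k+1},s_{k+2})}(s)\,\frac s{s-s_k}\,Q_{s-s_k}f(y).$$
These functions are uniformly bounded by Lemma \ref{l3.1} (i), and
$\sum_kT_{s_k}\Phi_k(y)$ is the function $s\mapsto Q_sf(y)$ on $I$. Apply Proposition
\ref{p4.1} with $E=L^2(I,ds/s)$ and let $N\to\infty$. By monotone convergence,
\eqref{4.4} holds for $g$.

For $T^+$, take $E=C(I)$ and
$\Psi_k(y)(s)\equiv\int_s^{s_{N+1}}\Phi_k(y)(u)\frac{du}u$ for $k<N$. These are also
uniformly bounded. Fix $x$ and $\beta>0$ with $(n+1)\beta<\alpha/6$. Let
$D\equiv B(x,s_N^{1/2+\beta})$ and $\Psi_N\equiv T_{s_N}(f\chi_D)$, regarded as
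constant in $s$. Then
$$T_sf(y)=\sum_{k=0}^NT_{s_k}\Psi_k(y)(s)+R_N(y),\qquad
R_N\equiv T_{s_{N+1}}(f\chi_{\cx\setminus D}).$$
Since $f$ is slowly growing, \eqref{2.1} and the Gaussian bound give
$\sup|\Psi_N|\ls s_N^{n\beta}|f|_D=o(s_N^{\alpha/6})$ and
$|R_N(x)|+T_t|R_N|(x)\to0$ as $N\to\infty$. Proposition \ref{p4.1} and monotone
convergence now yield \eqref{4.4} at $x$.
\end{proof}

\section{Sharpness of the conditions}

Here $\cx=\rn$, $n\ge3$ and $\cl_0=-\Delta$. We write $x=(x_1,x')$ and
$\ell\equiv\{x'=0\}$, and $C_0(\rn)$ denotes the continuous functions vanishing at
infinity.

\begin{thm}\label{t5.1}
There is $0\le V\in C_0(\rn)$ such that, for each of $\cs=T^+,P^+,g$,
$$\sup\big\{\|\cs f\|_\bmol:\ f\in L^1\cap L^\infty,\ \cs f\in L^\infty,\
\|f\|_\bmol\le1\big\}=\infty.$$
If $1<q<(n-1)/4$, then $V$ can be chosen in $\cb_q$.
\end{thm}

By Lemma \ref{l3.1} (i), we need only consider $\cs=T^+$ and $\cs=g$.

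\subsection{Reduction to bounded solutions}

Let $b_{z,s}\equiv T_s\chi_{B(z,\sqrt s)}$. By (F3), uniformly in $V$,
\begin{equation}\label{5.1}
|\partial_t^kT_tb_{z,s}|\ls(t+s)^{-k}\,[s/(t+s)]^{n/2},\qquad k=0,1,2.
\end{equation}
A {\it test function} is a finite sum $f=\sum a_ib_{z,s_i}$ with $|a_i|\le1$ and
$s_{i+1}\ge4s_i$. Then $f\in L^1\cap L^\infty$, and $\cs f$ is bounded by
\eqref{5.1}. On a ball of radius $\sqrt t$, the $L^2$ mean of $b_{z,s}-T_tb_{z,s}$ is
$O(t/s)$ by \eqref{5.1}, and $O((s/t)^{n/4})$ by $L^2$-contractivity. Hence
$\|f\|_\bmol\ls1$, uniformly in $f$ and $V$. Set
$$N_\cs(V)\equiv\sup\big\{(|\cs f-T_{r_B^2}\cs f|)_B:\ f\mbox{ a test function},\
B\mbox{ a ball}\big\}.$$
This quantity is invariant under translations and under
$V\mapsto\lz^2V(\lz\,\cdot)$.

Let continuous potentials $V_j$ tend to a continuous $V$ locally uniformly off $\ell$,
and mark their operators by the index $j$. Brownian motion started off $\ell$ never
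meets $\ell$. Hence $T^j_tF_j\to T_tF$ off $\ell$ whenever $F_j\to F$ boundedly off
$\ell$. Let $f_j$ and $f$ be the test functions with the same $z,a_i,s_i$. For
$x\notin\ell$, \eqref{5.1} shows that $T_t^jf_j(x)\to T_tf(x)$ uniformly in $t$, and
$Q_t^jf_j(x)\to Q_tf(x)$ in $L^2(dt/t)$. Therefore
\begin{equation}\label{5.2}
\cs^jf_j\to\cs f\ \mbox{ boundedly off }\ell,\qquad
N_\cs(V)\le\liminf_{j\to\infty}N_\cs(V_j).
\end{equation}

\begin{lem}\label{l5.1}
Let $w_j$ be smooth positive functions, each with a finite positive limit at infinity,
such that $0\le V_j\equiv\Delta w_j/w_j\in C_0(\rn)$. Suppose that $V_j\to0$ and
$w_j\to w_\infty$ locally uniformly off $\ell$, where $w_\infty$ is $|x|^{2-n}$, or
$|x'|^{3-n}$ with $n\ge4$. Then $N_\cs(V_j)\to\infty$.
\end{lem}

\begin{proof}
First fix any $V$. Let $\omega\equiv\lim_{t\to\infty}T_t1$, so that
$T_t\omega=\omega$. The function $\beta(\tau)\equiv H_{1+\tau}\chi_{B(0,1)}(0)$
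decreases to $0$ on $[0,\infty)$. For fixed $u$ and large $s$,
$$0\le T_uH_{(1+\tau)s-u}\chi_{B(0,\sqrt s)}-T_{\tau s}b_{0,s}\le T_u1-\omega.$$
Letting $s\to\infty$ and then $u\to\infty$, we get
$T_{\tau s}b_{0,s}(x)\to\omega(x)\beta(\tau)$. By \eqref{5.1}, the convergence is
uniform in $\tau$, and it holds in $L^2(d\tau/\tau)$ after applying
$\tau\partial_\tau$.

Let $f$ be a test function centered at $0$, and $0\le a\le1$. Write
$M(f)\equiv\sup_tT_tf$, so that $T^+f=\max\{M(f),M(-f)\}$. Since $T_tf\to0$ as
$t\to\infty$, we obtain the following bounded pointwise limits as $s\to\infty$:
\begin{equation}\label{5.3}
M(f\pm ab_{0,s})\to[M(f)\pm a\beta(0)\omega]^+,\qquad
g(f\pm ab_{0,s})^2\to g(f)^2+c_1a^2\omega^2,
\end{equation}
where $c_1\equiv\int_0^\infty\tau\beta'(\tau)^2\,d\tau>0$.

Now let $f\ge0$ and $\lz>0$. Subtract from $f$ finitely many terms $a_ib_{0,s_i}$, and
send their scales to infinity one at a time, beginning with the largest. By
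\eqref{5.3}, for suitable $a_i\in[0,1]$ the iterated limit of $\cs$ applied to these
test functions is $\lz\omega+\Theta(\cs f,\lz\omega)$, where
$$\Theta(u,v)\equiv(u-2v)^+\ \mbox{ if }\cs=T^+,\qquad
\Theta(u,v)\equiv\sqrt{u^2+v^2}-v\ \mbox{ if }\cs=g.$$
Since $T_1\omega=\omega$, it follows that for all balls $B$ of radius $1$,
\begin{equation}\label{5.4}
N_\cs(V)\ge\big(|(I-T_1)\Theta(\cs f,\lz\omega)|\big)_B.
\end{equation}

Let $l_j$ be the limit of $w_j$ at infinity. We have $T_t^jw_j=w_j$ and
$|T^j_t(w_j-l_j)|\le H_t|w_j-l_j|\to0$ as $t\to\infty$. So $\omega=w_j/l_j$ for the
potential $V_j$, and \eqref{5.4} holds for $V_j$ with $\lz w_j$ in place of
$\lz\omega$. As $0\le\Theta(u,v)\le u$, \eqref{5.2} gives
$$\liminf_jN_\cs(V_j)\ge\big(|(I-H_1)\Theta(\cs^0f,\lz w_\infty)|\big)_B,$$
where $\cs^0$ and the test function $f$, taken with nonnegative coefficients, refer to
$V=0$. For $V=0$ we have $\omega=1$. By \eqref{5.3} with the plus sign, the constant
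$\lz$ is then an iterated bounded limit of such functions $\cs^0f$. Thus
$$\liminf_jN_\cs(V_j)\ge\lz\big(|(I-H_1)\Theta(1,w_\infty)|\big)_B.$$
The function $\Theta(1,w_\infty)$ is bounded and not a.e.\ constant, so it is not fixed
by $H_1$. Hence the last mean is positive for some $B$, and we let $\lz\to\infty$.
\end{proof}

\subsection{Construction of the potentials}

\begin{lem}\label{l5.2}
For every $n\ge3$ there is a sequence as in Lemma \ref{l5.1}.
\end{lem}

\begin{proof}
The compact set $K_j\equiv\{|x|\le j,\ |x'|\ge1/j\}$ has connected complement. By
Walsh's theorem \cite[Chapter 1]{ga}, functions harmonic near such a set are uniform
limits on it of harmonic polynomials. Choose a harmonic polynomial $u_j$ with
$|u_j-|x|^{2-n}|\le j^{2-n}/2$ on $K_j$. Let $\psi_j$ be smooth and convex, with
$\inf\psi_j>0$ and $\psi_j(t)=t$ for $t\ge j^{2-n}/2$. Then $\psi_j(u_j)$ is positive and
subharmonic, and equals $u_j$ on $K_j$.

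For large $A_j$, the function $v_j\equiv A_j(j^{2-n}-|x|^{2-n})$ exceeds
$\psi_j(u_j)+1$ on $|x|=2j$, while $v_j\le0$ on $|x|\le j$. Let $w_j$ be a smooth
regularized maximum of $\psi_j(u_j)$ and $v_j$ on $|x|\le2j$, with small regularization
parameter, and let $w_j\equiv v_j$ elsewhere. Then $w_j$ is smooth, positive and
subharmonic. It equals $u_j$ on $K_j$ and is harmonic for $|x|>2j$. This gives the lemma
with $w_\infty=|x|^{2-n}$.
\end{proof}

In the next construction, the solution is fed through a tube of width $\dz$ about
$\ell$, on whose wall $V$ is slightly larger than $\dz^{-4}$. Such a wall has bounded
$L^q$ norm when $4q<n-1$.

\begin{lem}\label{l5.3}
If $1<q<(n-1)/4$, there is a sequence as in Lemma \ref{l5.1} with $V_j\in\cb_q$
uniformly in $j$.
\end{lem}

\begin{proof}
Note that $n\ge6$. Fix $1<k<\gamma<2$ with $(2\gamma+2)q<n-1$, and an even integer $m$
with $m/(m-1)<k$. Let $\psi,\phi$ be smooth positive functions on $[0,\infty)$, with
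$\psi'<0$ on $(0,\infty)$, such that
$$\psi(\sigma)=2-\sigma^m,\ \ \phi(\sigma)=1\ \mbox{ near }0;\qquad
\psi(\sigma)=\sigma^{-\gamma},\ \ \phi(\sigma)=\sigma^{3-n}\ \mbox{ for }\sigma\ge1.$$
Let $a$ be a large even integer, fixed in Step 2, and choose
$3/a<\nu<\nu'<1-k/\gamma$. Let $\Phi_0$ be smooth, with $\Phi_0(r)=r^a$ for $r\le1$,
with $\Phi_0'(r)$ a positive multiple of $r^{-2}$ for $r\ge2$, and with
$(r^{n-1}\Phi_0')'>0$ for $r>0$. Let $\zeta\in C_c^\infty(B(0,1))$ equal $1$ on
$B(0,1/2)$. For small $\dz>0$, writing $r\equiv|x|$ and $s\equiv|x'|$, set
$$p\equiv\dz^{-k}\psi(s/\dz),\qquad h\equiv\phi(s/\dz),\qquad
\Phi\equiv\dz^{-3}\Phi_0(r),$$
$$W\equiv he^{2p}\cosh(x_1p),\qquad w\equiv W^\zeta e^\Phi,\qquad V\equiv\Delta w/w.$$
Then $w$ is smooth and positive, and has a finite positive limit at infinity. Define
$$U\equiv\begin{cases}\dz^{-2k}+\dz^{-2k-2}(s/\dz)^{2m-2},&s\le\dz,\\
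(p+p^2)/s^2,&s>\dz,\end{cases}$$
and $Y\equiv\Delta\Phi+|\nabla\Phi|^2$. Then
$Y\sim\dz^{-3}r^{a-2}+\dz^{-6}r^{2a-2}$ for $r\le1$, and
$Y\sim\dz^{-3}r^{-3}+\dz^{-6}r^{-4}$ for $r\ge1$. We shall prove that, uniformly for
small $\dz$,
\begin{equation}\label{5.5}
V\sim U\chi_{B(0,1)}+Y.
\end{equation}
In particular, $0\le V\in C_0(\rn)$. Below, primes on $p$ and $h$ are derivatives in $s$.
Note that $p^2+p'^2\ls U\ls\dz^{-2k-2}$ on $B(0,3)$.

{\it Step 1: $\Delta W/W\sim U$ on $B(0,1)$.} The function $W$ is the average of the two
functions $he^{\xi p}$ with $\xi\equiv2\pm x_1\in[1,3]$, and
$$\frac{\Delta(he^{\xi p})}{he^{\xi p}}
=p^2+\xi^2p'^2+\xi\Big(\Delta p+2p'\frac{h'}h\Big)+\frac{\Delta h}h.$$
For $s>\dz$, we have $\Delta h=0$, $p'=-\gamma p/s$, and the bracket equals
$\gamma(\gamma+n-3)p/s^2$. So the sum is comparable to $U$. For
$\sigma\equiv s/\dz\le1$, we have $p^2+\xi^2p'^2\sim U$ and
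$|\Delta h/h|\ls\dz^{-2}=o(U)$, while the bracket is $O(\dz^{-k-2}\sigma^{m-2})$.
Comparing with the first term of $U$ if $\sigma^{m-1}\le\dz$, and with the second
otherwise, we find
$$\dz^{-k-2}\sigma^{m-2}\le\dz^{k-m/(m-1)}U=o(U).$$

{\it Step 2: proof of \eqref{5.5}.} On $B(0,1/2)$ we have
$V=\Delta W/W+Y+2\nabla\Phi\cdot\nabla\log W$, and
$$\nabla\Phi\cdot\nabla\log W=\frac{a\Phi}{r^2}
\Big[x_1p\tanh(x_1p)+\frac{sh'}h+sp'\big(2+x_1\tanh(x_1p)\big)\Big]
\equiv J_1+J_2+J_3.$$
Here $0\le J_1\le|\nabla\Phi|p\ls U+Y$. Since $sh'/h$ is bounded and
$\Delta\Phi=a(a+n-2)\Phi/r^2$, we can fix $a$ so large that $|J_2|\le Y/4$. Next,
$$|J_3|\le3a\Phi r^{-2}s|p'|=3|\nabla\Phi|\,|p'|\,s/r.$$
This is $o(U+Y)$ as $\dz\to0$, uniformly in $x$, as three cases show.
\begin{itemize}
\item If $r\le\dz^\nu$, then $\Phi=o(1)$, so $|\nabla\Phi|^2\le\Phi\Delta\Phi=o(Y)$.
\item If $r>\dz^\nu$ and $s\le\dz^{\nu'}$, then $s/r=o(1)$.
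\item If $s>\dz^{\nu'}$, then $s|p'|=\gamma\dz^{\gamma-k}s^{-\gamma}=o(1)$.
\end{itemize}
Hence $V\sim U+Y$ on $B(0,1/2)$. For $1/2\le r\le1$, we have
$|\nabla(\zeta\log W)|\ls\dz^{-k-1}$ and $|\Delta(\zeta\log W)|\ls\dz^{-2k-2}$, whereas
$|\nabla\Phi|\sim\dz^{-3}$. As $k<2$, it follows that $V\sim Y\sim U+Y$ there. For
$r\ge1$, $V=Y$.

{\it Step 3: the reverse H\"older inequality.} Let $F>0$ on $(0,\infty)$ satisfy
$\tau^{-b}\ls F(\tau t)/F(t)\ls\tau^C$ for $\tau\ge1$, and let $bq<N$. Then the $L^1$ and
$L^q$ means of $F(|\cdot|)$ over a ball $B(y,t)\subset\mathbb R^N$ are both comparable to
$F(|y|+t)$. This applies to $U$, with $b=2\gamma+2$ and $N=n-1$, and to $Y$, with $b=4$
and $N=n$. So $U$, $Y$ and $U+Y$ lie in $\cb_q(\rn)$ uniformly in $\dz$.

By \eqref{5.5}, $V\sim U+Y$ on $B(0,3)$ and $V\sim Y$ off $B(0,1)$. It remains to consider
a ball $B$ with $r_B>1$ which meets $B(0,1)$. Such a ball contains a part of
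$\{1/2\le r\le3\}$ of measure $\gs1$. Hence
$\int_{B(0,1)}U^q\ls\dz^{-6q}\ls\int_BY^q$, and
$[(V^q)_B]^{1/q}\ls[(Y^q)_B]^{1/q}\ls Y_B\ls V_B$.

{\it Step 4: rescaling.} Let $\lz\equiv\dz^\nu$ and $\dz\to0$. Evaluated at $\lz x$, both
$p$ and $\Phi$ tend to $0$ locally uniformly for $x\notin\ell$. Hence
$(\lz/\dz)^{n-3}w(\lz x)\to|x'|^{3-n}$ and, by \eqref{5.5}, $\lz^2V(\lz x)\to0$, locally
uniformly off $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t5.1}]
Let $\mathcal V$ be the set of nonnegative functions in $C_0(\rn)$. For the second
assertion, keep only those whose $\cb_q$ constant is at most the bound given by Lemma
\ref{l5.3}. In either case $\mathcal V$ is complete in the uniform metric and is stable
under sums, positive multiples, translations and dilations.

By \eqref{5.2}, the sets $\{V\in\mathcal V:N_\cs(V)\le K\}$ are closed. We show that they
have no interior. By Lemmas \ref{l5.1}--\ref{l5.3}, there is $V'\in\mathcal V$ with
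$N_\cs(V')>K$, and by scaling we can make $\|V'\|_\infty$ as small as we wish. For any
$V\in\mathcal V$, \eqref{5.2} gives
$$N_\cs\big(V+V'(\cdot-y)\big)=N_\cs\big(V(\cdot+y)+V'\big)>K$$
when $|y|$ is large. By Baire's theorem, some $V\in\mathcal V$ has
$N_{T^+}(V)=N_g(V)=\infty$.
\end{proof}

\section{Boundedness on localized BMO and BLO spaces}

We return to the setting of Section 2. Let $\rho$ be admissible in the sense of
\cite{yyz}: $\rho>0$ and $\rho(y)\ls\rho(x)[1+d(x,y)/\rho(y)]^{k_0}$ for some $k_0>0$.
Then $\rho(y)\ls\rho(x)+d(x,y)$, and $\rho(y)\sim\rho(x)$ if $d(x,y)\le\rho(x)$. Let $\cd$
be the family of balls with $r_B\ge\rho(x_B)$, and
\begin{align*}
\|f\|_\bmoz&\equiv\sup_{B\notin\cd}(|f-f_B|)_B+\sup_{B\in\cd}|f|_B,\\
\|f\|_\bloz&\equiv\sup_{B\notin\cd}\big(f_B-\mathop{\rm essinf}_Bf\big)
+\sup_{B\in\cd}|f|_B.
\end{align*}
By \cite[Theorem 3.2]{yyz}, $f_B-\mathop{\rm essinf}_Bf\ls\|f\|_\bloz$ for all balls.
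Consider the following conditions, each required for some $C,\ez>0$, almost all $x$ and
all $t>0$:
$$\mbox{(K)}\quad1-T_t1(x)\le\frac C{\log(e+\rho(x)^2/t)},\qquad\qquad
\mbox{(D)}\quad T_t1(x)\le C\Big(\frac{\rho(x)^2}t\Big)^\ez.$$
A logarithm also occurs in the $T1$ criterion of \cite{mstz} for boundedness on $\bmoz$.
That criterion presupposes a H\"older kernel. No regularity of the kernel is assumed here.

\begin{thm}\label{t6.1}
Let $\rho$ be admissible and $0\le V\in L^1_{\rm loc}(\cx)$.

{\rm(i)} $\|T^+f\|_\bloz\ls\|f\|_\bmoz$ for all $f\in\bmoz$ if and only if {\rm(K)} holds.

{\rm(ii)} $\|[g(f)]^2\|_\bloz\ls\|f\|^2_\bmoz$ for all $f\in\bmoz$ if and only if
{\rm(K)} and {\rm(D)} hold.
\end{thm}

\begin{proof}
{\it Sufficiency.} Assume (K), and let $\|f\|_\bmoz\le1$. For $B=B(x,\sqrt t)$ we have
$|f_B|\ls\log(e+\rho(x)^2/t)$ and $H_t(|f-f_B|)(x)\ls1$. Writing $f=(f-f_B)+f_B$, we get
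\begin{equation}\label{6.1}
\sup_{t>0}|T_tf-H_tf|\ls1\quad\mbox{a.e.}
\end{equation}
By \cite[Theorem 5.1]{yyz}, $\|\sup_t|H_tf|\|_\bloz\ls1$. This proves the sufficiency in
(i). By the John-Nirenberg inequality, \eqref{6.1} also gives $\|f\|_\bmol\ls1$.

Assume (D) as well. Let $B=B(x_0,r)$ and
$G\equiv\int_{2r^2}^\infty|Q_sf|^2\frac{ds}s$. By Lemma \ref{l3.1} (ii), the nonnegative
function $[g(f)]^2-G$ has bounded mean on $B$. If $B\in\cd$, then $\rho\ls r$ on $B$, so
$G\ls1$ a.e.\ on $B$ by (D) and Lemma \ref{l3.1} (i).

Let $B\notin\cd$ and $D_s\equiv\|T_s(x,\cdot)-T_s(y,\cdot)\|_1$, which is nonincreasing in
$s$. Note that $\|H_s(x,\cdot)-T_s(x,\cdot)\|_1=1-T_s1(x)$. For a.e.\ $x,y\in B$ and
$r^2\le s\le\rho(x_0)^2$, (F1) and (K) thus give
$$D_s\le D_{r\sqrt s}\ls(r^2/s)^{\ez_0/2}+1/\log(e+\rho(x_0)/r).$$
Using (D) for $s>\rho(x_0)^2$, and $Q_{2s}=2T_sQ_s$, we obtain
\begin{equation}\label{6.2}
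\int_{2r^2}^\infty|Q_sf(x)-Q_sf(y)|\,\frac{ds}s
\ls\|f\|_\bmol\int_{r^2}^\infty D_s\,\frac{ds}s\ls\|f\|_\bmol.
\end{equation}
Since $|Q_sf|\ls1$, and $G$ is finite a.e.\ by (D), it follows that $|G(x)-G(y)|\ls1$.
This proves the sufficiency in (ii).

{\it Necessity in} (i). For $x\in\cx$ and $0<r<\rho(x)$, set
\begin{equation}\label{6.3}
R\equiv\sqrt{r\rho(x)},\qquad K\equiv\log\frac Rr,\qquad
f\equiv\Big(K-\Big|\log\frac{d(x,\cdot)}R\Big|\Big)^+.
\end{equation}
Then $\|f\|_{\rm BMO}\ls1$, because $\log d(x,\cdot)\in{\rm BMO}$. If $B\in\cd$, then
$\rho(x)\ls r_B+d(x,x_B)$, and $f\le\log^+(\rho(x)/d(x,\cdot))$ gives $f_B\ls1$. Thus
$\|f\|_\bmoz\ls1$.

Since $T^+f\ge f$ a.e., the mean of $T^+f$ on $B(x,R)$ is at least $K-C$. Let
$y\in B(x,r)$. For $s\le r^2$ we have $T_sf(y)\ls1$, as $f\le\log^+(d(x,\cdot)/r)$. For
$s\ge r^2$ we have $T_sf(y)\le KT_{r^2}1(y)$. The $\bloz$ bound therefore forces
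$K[1-T_{r^2}1]\ls1$ a.e.\ on $B(x,r)$. Letting $(x,r)$ run through a countable dense set,
we get (K).

{\it Necessity in} (ii). Define $\sigma(x)\ge0$ by
$\sigma(x)^2\equiv\sup\{s\ge0:T_s1(x)\ge1/2\}$. Since $T_s1$ increases to $1$ a.e.\ as
$s\to0$, we have $\sigma>0$ a.e. We prove (K) and (D) with $\sigma$ in place of $\rho$,
and show that $\sigma\sim\rho$ a.e.

{\it Step 1.} Fix $\theta\in(0,1)$ and $B=B(x_0,\sqrt t)$. For $j\ge1$, set
$t_j\equiv M^{4j}t$ and $A_j\equiv M^{2j+1}B\setminus M^{2j-1}B$. By the Gaussian bound
and reverse doubling, we can choose $M=M(\theta)\ge2$ such that
$H_{t_j}\chi_{\cx\setminus A_j}\le\theta/4$ on $B$. Let $f$ be the characteristic function
of $\bigcup_{j\ \rm odd}A_j$, and let $G\equiv[g(f)]^2$. By hypothesis, $H_tG\le G_B+C$ on
$B$ and $G\ge G_B-C$ a.e.\ on $B$.

For $s\le t$ we have $|Q_sf|\ls s/t$ on $B$. For $s\ge t$ we have $|Q_sf|\ls1$ and
$|Q_sf-T_tQ_sf|\ls t/s$. By the Cauchy-Schwarz inequality, everywhere on $B$,
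$$G\le C+\int_t^\infty|T_tQ_sf|^2\,\frac{ds}s\le C+T_t1\cdot H_tG\le C+G_BT_t1.$$
Hence $G\le C+G_B$ on $B$, and $(1-T_t1)G_B\ls1$ a.e.\ on $B$.

Suppose that $T_s1(z)\ge\theta$ for some $z\in B$ and $s>t$. If $t_j\le s$, then
$T_{t_j}f(z)\ge3\theta/4$ for odd $j$, and $T_{t_j}f(z)\le\theta/4$ for even $j$. Each
interval $[t_j,t_{j+1}]\subset(0,s]$ thus contributes at least $\theta^2/(16\log M)$ to
$G(z)$. Consequently,
$$\log(s/t)\le C_\theta(1+G_B),\qquad
(1-T_t1)\log(s/t)\le C_\theta\ \mbox{ a.e.\ on }B,$$
where the exceptional set depends only on $B$ and $\theta$.

If $t=\rho(x_0)^2$, then $G_B\ls1$, and the first inequality gives $\sigma\ls\rho$. Apply
the second to a countable dense family of balls and to rational $\theta$. We obtain a null
set $N\supset\{\sigma=0\}$ such that $[1-T_t1(x)]\log(s/t)\le C_\theta$ whenever
$x\notin N$, $d(x,z)^2\le t<s$ and $T_s1(z)\ge\theta$. For $x\notin N$ we have
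$T_{\sigma(x)^2}1(x)=1/2$, and therefore
\begin{gather}
1-T_t1(x)\ls1/\log(e+\sigma(x)^2/t),\label{6.4}\\
T_s1(z)<\theta\quad\mbox{if }s\ge C_\theta'[\sigma(x)+d(x,z)]^2.\label{6.5}
\end{gather}

{\it Step 2.} Fix $x\notin N$ and a large $A$. Set $r_j\equiv A^j\sigma(x)$,
$s_j\equiv r_{j+1}^2$ and $v_j\equiv1+d(x,\cdot)/r_j$. By the Cauchy-Schwarz inequality and
the Gaussian bound,
$$T_{s_j}v_{j+1}\le C_1(T_{s_j}1)^{1/2}v_{j+1},$$
with $C_1\ge1$ independent of $A$. Where $d(x,\cdot)\ge\sqrt A\,r_j$, we have
$v_{j+1}\le2v_j/\sqrt A$. Elsewhere, $T_{s_j}1\le(2C_1)^{-2}$ by \eqref{6.5} if $A$ is
large. So, for large $A$, $T_{s_j}v_{j+1}\le v_j/2$ on $\cx$. Iterating, we get
$T_{s_0+\dots+s_{j-1}}1\le2^{-j}v_0$. Hence, for some $\ez>0$,
\begin{equation}\label{6.6}
T_s1\ls(\sigma(x)^2/s)^\ez\quad\mbox{on }B(x,\sigma(x)).
\end{equation}

{\it Step 3.} Let $x\notin N$ and $r\equiv\sigma(x)<\rho(x)$. Take $R$, $K$, $f$ as in
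\eqref{6.3}. On $B(x,r/2)$, we have $|Q_sf|\ls s/r^2$ for $s\le r^2$. For $s>r^2$,
\eqref{6.6} gives there
$$|Q_sf|=2|T_{s/2}Q_{s/2}f|\ls(T_{s/2}1)^{1/2}[H_{Cs}(f^2)]^{1/2}
\ls(r^2/s)^{\ez/2}\log(e+s/r^2).$$
Thus $g(f)\ls1$ on $B(x,r/2)$. By hypothesis, $[g(f)]^2$ then has bounded mean on $B(x,R)$.
By reverse doubling, there is $z\notin N$ with $d(x,z)\sim R$ and $g(f)(z)\ls1$.

By \eqref{6.5}, $\sigma(z)\ls R$. Since $0\le K-f\le|\log(d(x,\cdot)/R)|$, it follows that
$T_sf(z)=KT_s1(z)+O(1)$ for $s\le\sigma(z)^2$. By \eqref{6.4},
$T_{c\sigma(z)^2}1(z)\ge3/4$ for a fixed small $c>0$. Therefore
$$K/4-C\le T_{c\sigma(z)^2}f(z)-T_{\sigma(z)^2}f(z)\ls g(f)(z)\ls1.$$
So $K\ls1$, that is, $\rho(x)\ls\sigma(x)$. Now \eqref{6.4} and \eqref{6.6} are (K) and (D).
\end{proof}

\begin{rem}\label{r6.1}
Under (K) and (D), $\bmol=\bmoz$ with equivalent norms. One inclusion was shown above.
Conversely, let $f\in\bmol$ with $\|f\|_\bmol\le1$. By (D) and slow growth, $T_sf\to0$
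a.e.\ as $s\to\infty$. Hence
$T_{r_B^2}f=\int_{2r_B^2}^\infty Q_sf\frac{ds}s+O(1)$. This function is $O(1)$ on $B$ if
$B\in\cd$, by Lemma \ref{l3.1} (i) and (D). Otherwise its essential oscillation on $B$ is
$O(1)$, by \eqref{6.2}. So $\|f\|_\bmoz\ls1$.

Moreover, \eqref{6.1} gives $T_{r_B^2}F=F_B+O(\|F\|_\bmoz)$ a.e.\ on $B$. Hence
$\|F\|_\blol\sim\|F\|_\bloz$ for all slowly growing $F$. For the potentials in
\cite[Section 7]{yyz}, both (K) and (D) follow from \cite[Proposition 7.1]{yyz} and its
analogues. For those potentials, the norms in Theorem \ref{t4.1} are thus the norms of
\cite{yyz}.
\end{rem}

\begin{rem}\label{r6.2}
Let $\cx=\rn$ and $n\ge3$.

(i) The potential $V\equiv1+|x|^{-2}(\log|x|)^{-2}\chi_{B(0,1/2)}$ is not in
$L^q_{\rm loc}$ for any $q>n/2$. It satisfies (K) and (D) with $\rho\equiv1$, since
$1-T_t1\le\int_0^tH_sV\,ds$ and $T_t1\le e^{-t}$.

(ii) Let $1<q<n/2$ and $V\equiv(1+|x|)^{-b}$ with $2<b<n/q$. Then $V\in\cb_q$ and
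$\omega\equiv\lim_{t\to\infty}T_t1>0$, so (D) fails for every $\rho$. Passing to $\bmol$
does not save the estimate for $g^2$. Indeed, by \eqref{5.3}, every positive multiple of
$\omega^2$ is an iterated bounded limit of $[g(f)]^2$ over test functions, while
$\omega^2=(T_1\omega)^2\le T_11\cdot T_1(\omega^2)<T_1(\omega^2)$. Thus the critical
exponent is $n/2$ for $g^2$, and $(n-1)/4$ for $g$.
\end{rem}

\section{Applications}

For the Laplacian, Theorems \ref{t4.1} and \ref{t5.1} combine as follows. Boundedness is
understood as in Theorem \ref{t4.1}.

\begin{prop}
Let $\cl=-\Delta+V$ on $\rn$, let $\cs$ be $T^+$, $P^+$ or $g$, and let $q\in(1,\infty)$.

{\rm(i)} $\cs$ is bounded from $\bmol$ to $\blol$ for every $V\in\cb_q$ if and only if
$q\ge(n-1)/4$.

{\rm(ii)} $\cs$ is bounded from $\bmol$ to $\blol$ for every $0\le V\in L^1_{\rm loc}$ if
and only if $n\le2$.
\end{prop}

The other operators in \cite[Section 7]{yyz} satisfy \eqref{2.1} for their intrinsic
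metrics; see \cite{fks,vsc}. These metrics are equivalent to the ones used in \cite{yyz}.
The change does not affect $\cb_q$, since $V\,d\mu$ is doubling.

\begin{prop}
The operators $T^+$, $P^+$ and $g$ are bounded from $\bmol$ to $\blol$ if $V\in\cb_q$ with
$q>1$ and one of the following holds:

{\rm(i)} $\cl_0$ is degenerate elliptic with respect to an $A_2$ weight of doubling
dimension $Q$, and $q\ge(Q-1)/4$;

{\rm(ii)} $\cl_0$ is the sub-Laplacian of the Heisenberg group $\mathbb H^m$, and
$q\ge(2m+1)/4$;

{\rm(iii)} $\cl_0$ is a sub-Laplacian on a connected and simply connected nilpotent Lie
group of dimension $D$ at infinity, and $q\ge(D-1)/4$.
\end{prop}

The ranges in \cite[Propositions 7.3--7.5]{yyz} are $q>Q/2$, $q>m+1$ and $q>D/2$,
respectively. Theorem \ref{t6.1} holds in these three settings for all locally integrable
$V\ge0$. We have proved sharpness of the exponent only for the Euclidean Laplacian.

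\end{document}
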